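\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\H}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}

\title[Nodal intersections of Eisenstein series]{A short proof of the nodal intersection bounds for Eisenstein series on Schottky surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a convex co-compact hyperbolic surface whose limit set has dimension less than $1/2$. Jakobson and Naud proved that the real part of an Eisenstein series of frequency $\lambda$ has between $C^{-1}\lambda$ and $C\lambda$ zeros on a geodesic segment, under a non-symmetry condition. We give an elementary proof, based on averaging over a bounded number of wavelengths, which uses neither equidistribution nor stationary phase. It shows that the non-symmetry condition can be dropped, and it extends to real analytic arcs.
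\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a convex co-compact group of orientation preserving isometries of the hyperbolic plane $\H$, viewed as the unit disc. Thus $X=\Gamma\backslash\H$ is a surface of infinite area without cusps, and every element of $\Gamma$ other than the identity is hyperbolic. Write $\Lambda(\Gamma)$ for the limit set and $\delta(\Gamma)$ for its Hausdorff dimension. The continuous spectrum of $\Delta_X$ is described by the Eisenstein series $E_s(z,\xi)$, where $\xi\in\partial\H\setminus\Lambda(\Gamma)$ is a direction at infinity. When $\delta(\Gamma)<\half$, they are given on the critical line by the absolutely convergent sum
\begin{equation}\label{series}
E_s(z,\xi)=\sum_{\gamma\in\Gamma}\left(\frac{1-|\gamma z|^2}{|\gamma z-\xi|^2}\right)^{s},\qquad s=\half+i\lambda,
\end{equation}
see \cite[Lemma 5]{GN}. We consider the real eigenfunctions and their nodal sets
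$$F_\lambda(z,\xi)=\Re\left(e^{i\alpha}E_{1/2+i\lambda}(z,\xi)\right),\qquad
\mathcal N_\lambda(\xi)=\{z\in X: F_\lambda(z,\xi)=0\}.$$
The case studied in \cite{JN} is $\alpha=0$. All our constants are independent of $\alpha\in\R$, so the way $E_s$ is normalized does not matter.

\begin{thm}\label{main}
Suppose that $\delta(\Gamma)<\half$ and $\xi\in\partial\H\setminus\Lambda(\Gamma)$. For every compact geodesic segment $\mathcal C_0\subset X$ of positive length there is $C>0$ such that, for all large $\lambda$,
\begin{equation}\label{bounds}
C^{-1}\lambda\le\#\left(\mathcal N_\lambda(\xi)\cap\mathcal C_0\right)\le C\lambda.
\end{equation}
\end{thm}

This is the main theorem of Jakobson and Naud \cite[Theorem 1.1]{JN} with one hypothesis removed. They assume a condition called $\xi$-NS: the geodesic containing a lift of $\mathcal C_0$ is neither equal nor orthogonal to a geodesic joining two points of $\Gamma\xi$. Their proof, the only one we know of, has two main steps. One is an equidistribution theorem for $F_\lambda^2$ along $\mathcal C_0$, obtained from a double series of oscillatory integrals with possibly degenerate phases. The other is an $O(\lambda^{-1})$ bound for integrals of $F_\lambda$, on an interval which a Hausdorff dimension argument keeps away from all stationary points.

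We need neither step. Near a suitable point, and over a bounded number of wavelengths, $F_\lambda$ is close to a sum of cosines with fixed non-zero frequencies. Averaging this sum against the two non-negative weights $1\pm\cos$, tuned to one of its terms, shows that it takes a positive and a negative value of definite size. The change of sign gives the lower bound in \eqref{bounds}. The size is what Jensen's formula needs to give the upper bound. Formula \eqref{series} and Jensen's formula are the only results we quote.

The same argument gives the lower bound on analytic curves, a question left open in \cite[\S3.4]{JN}.

\begin{thm}\label{arcs}
Let $\Gamma$ and $\xi$ be as above. The bounds \eqref{bounds} also hold when $\mathcal C_0$ is the projection of a compact regular real analytic arc in $\H$, unless this arc lies on a horocycle based at a point of $\Gamma\xi$.
\end{thm}

Several ideas used here come from earlier work. Bounding nodal intersections from above by analytic continuation goes back to Donnelly and Fefferman \cite{DF} and Toth and Zelditch \cite{TZ}, and our use of Jensen's formula follows \cite[\S4.2]{JN}. Replacing an eigenfunction by a sum of plane waves at the scale of the wavelength is familiar from Bourgain's work on the torus \cite{Bourgain}. The closest precedent is due to Ingremeau, who studied distorted plane waves at this scale to obtain $L^2$ lower bounds on small balls \cite{I1} and to count nodal domains \cite{I2}. Detecting sign changes by testing against a trigonometric polynomial is classical, as in the Sturm--Hurwitz theorem (see \cite{EN}). Lemma \ref{cosines} below is a uniform version of the standard fact that a non-zero almost periodic function of mean zero changes sign; see \cite{Haraux} for results of this kind. In finite area much less is known. On the modular surface, correlations at distance $1/\lambda$ give $\lambda^{1/3-\varepsilon}$ sign changes of the Eisenstein series on segments of the imaginary axis, by work of Jung and Young \cite{JY} and Zenz \cite{Zenz}.

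In \S2 we write down the restriction of $F_\lambda$ to a geodesic. The oscillation estimate is proved in \S3, and Theorem \ref{main} is deduced in \S4. Theorem \ref{arcs} is proved in \S5, which the rest of the paper does not use.

\section{Eisenstein series along a geodesic}

Cut $\mathcal C_0$ into finitely many embedded segments of length at most $\half$. The number of zeros on $\mathcal C_0$ is at least the number on any one piece, and at most the sum over the pieces. We may therefore assume that $\mathcal C_0$ is a single piece. Parametrize a lift of it by arc length,
$$z(t)=g(\tanh(t/2)),\qquad t\in I,$$
where $g$ is a M\"obius map of the disc and $I\ni0$ is an interval of length at most $\half$. We have to count the zeros in $I$ of
$$f_\lambda(t)=F_\lambda(z(t),\xi).$$

\subsection{Busemann functions}
For $|\eta|=1$ put
$$B_\eta(z)=\log\frac{1-|z|^2}{|z-\eta|^2}.$$
Every M\"obius map $h$ of the disc satisfies the cocycle identity
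\begin{equation}\label{cocycle}
B_\xi(hz)=B_\xi(h0)+B_{h^{-1}\xi}(z).
\end{equation}
For $r=\tanh(t/2)$ we have
$$e^{-B_\eta(r)}=\frac{1-2r\Re\eta+r^2}{1-r^2}=\cosh t-(\Re\eta)\sinh t.$$
Taking $h=\gamma g$ in \eqref{cocycle}, we see that the phases $\phi_\gamma(t)=B_\xi(\gamma z(t))$ of the series \eqref{series} are
$$\phi_\gamma(t)=\phi_\gamma(0)+\psi_{a_\gamma}(t),$$
where
$$a_\gamma=\Re(g^{-1}\gamma^{-1}\xi)\in[-1,1],\qquad \psi_a(t)=-\log(\cosh t-a\sinh t).$$
The fixed points of hyperbolic elements lie in $\Lambda(\Gamma)$, so the points $g^{-1}\gamma^{-1}\xi$ of the unit circle are distinct. Hence \emph{each value of $a_\gamma$ is taken at most twice}.

Direct differentiation gives $\psi_a(0)=0$, $\psi_a'(0)=a$ and
$$\psi_a''=(\psi_a')^2-1=-(1-a^2)e^{2\psi_a}.$$
So $\psi_a'$ is strictly decreasing if $|a|<1$, and equal to the constant $a$ if $a=\pm1$. Also $|\psi_a'|\le1$ and $|\psi_a''|\le1$, whence
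\begin{equation}\label{taylor}
|\psi_a(t)|\le|t|,\qquad|\psi_a'(t)-a|\le|t|.
\end{equation}

\subsection{Frequencies and amplitudes}
Let $A=\{a_\gamma:\gamma\in\Gamma\}$. This countable set depends on the point $z(0)$, which we now choose.

\begin{lem}\label{origin}
The origin of the parameter $t$ can be placed in the interior of $I$ in such a way that $0\notin A$ and $-b\notin A$ for some $b\in A$.
\end{lem}

\begin{proof}
If $\Gamma$ is trivial, let $\gamma_0$ be the identity. Otherwise $\Gamma$ is infinite and we pick $\gamma_0$ with $|a_{\gamma_0}|<1$. Each of the functions $\phi_\gamma'$ and $\phi_\gamma'+\phi_{\gamma_0}'$, $\gamma\in\Gamma$, is strictly decreasing or a non-zero constant, so it vanishes at most once. Take an interior point $t_0$ of $I$ outside this countable set of zeros. Moving the origin to $t_0$ replaces $a_\gamma=\phi_\gamma'(0)$ by $\phi_\gamma'(t_0)$, and $b=\phi_{\gamma_0}'(t_0)$ has the required property.
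\end{proof}

The origin and $b$ are fixed from now on.

\begin{lem}\label{form}
There are constants $m>0$ and $M_a>0$, independent of $\lambda$ and $\alpha$, with $M=\sum_{a\in A}M_a<\infty$, such that
\begin{equation}\label{normal}
f_\lambda(t)=\sum_{a\in A}\rho_a\,e^{\psi_a(t)/2}\cos\left(\lambda\psi_a(t)+\beta_a\right),
\end{equation}
where the real numbers $\rho_a,\beta_a$ do not depend on $t$ and
\begin{equation}\label{amp}
0\le\rho_a\le M_a\quad(a\in A),\qquad\rho_b\ge m.
\end{equation}
\end{lem}

\begin{proof}
Put $p_\gamma=e^{\phi_\gamma(0)/2}$. Grouping the terms of \eqref{series} by the value of $a_\gamma$ gives \eqref{normal} with
$$\rho_ae^{i\beta_a}=e^{i\alpha}\sum_{a_\gamma=a}p_\gamma^{1+2i\lambda}.$$
Take $M_a=\sum_{a_\gamma=a}p_\gamma$. Then $M<\infty$ because \eqref{series} converges absolutely at $z(0)$. The sum defining $\rho_b$ has one or two terms. So $\rho_b$ is either a constant $p>0$ or of the form $|p^{1+2i\lambda}+q^{1+2i\lambda}|$ with constants $p,q>0$. The latter equals $2p$ if $p=q$, and is at least $|p-q|$ if $p\ne q$.
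\end{proof}

\section{Oscillation at the scale of the wavelength}

We begin with linear phases.

\begin{lem}\label{cosines}
There is $L>0$ such that every sum
$$S(u)=\sum_{a\in A}\rho_a\cos(au+\theta_a),$$
with amplitudes satisfying \eqref{amp} and arbitrary $\theta_a\in\R$, takes on $[0,L]$ both a value $\ge m/8$ and a value $\le-m/8$.
\end{lem}

\begin{proof}
Fix a sign and let $w(u)=1\pm\cos(bu+\theta_b)$, so that $0\le w\le2$. Then
\begin{multline*}
\pm S(u)w(u)=\sum_{a\in A}\rho_a\Big[\pm\cos(au+\theta_a)+\half\cos\big((a+b)u+\theta_a+\theta_b\big)\\
+\half\cos\big((a-b)u+\theta_a-\theta_b\big)\Big].
\end{multline*}
The last cosine contributes the constant $\rho_b/2$ when $a=b$. By Lemma \ref{origin}, every other cosine has non-zero frequency. The mean over $[0,L]$ of a cosine of frequency $\omega\neq0$ has modulus at most $k_L(\omega)=\min(1,2/(L|\omega|))$. Therefore
$$\frac1L\int_0^L\pm Sw\,du\ \ge\ \frac m2-\sum_{a\in A}M_a\big(k_L(a)+k_L(a+b)\big)-\sum_{a\ne b}M_ak_L(a-b).$$
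The two sums do not involve $\rho_a$ or $\theta_a$, and they tend to $0$ as $L\to\infty$ by dominated convergence. Fix $L$ so that the right side is at least $m/4$. Then $\pm Sw\ge m/4$ at some point of $[0,L]$, and at that point $\pm S\ge m/8$.
\end{proof}

\begin{propo}\label{osc}
There is $\varepsilon>0$, with $[-\varepsilon,\varepsilon]\subset I$, such that for all $\lambda>0$ the function $f_\lambda$ takes both a value $\ge m/16$ and a value $\le-m/16$ on every closed subinterval of $[-\varepsilon,\varepsilon]$ of length $L/\lambda$.
\end{propo}

\begin{proof}
Choose $\varepsilon>0$ with $[-\varepsilon,\varepsilon]\subset I$ and $M(L+1)\varepsilon\le m/16$. Let $[t,t+L/\lambda]\subset[-\varepsilon,\varepsilon]$ and $0\le u\le L$. By \eqref{taylor},
$$\left|e^{\psi_a(t+u/\lambda)/2}-1\right|\le\varepsilon,\qquad
\left|\lambda\psi_a(t+u/\lambda)-\lambda\psi_a(t)-au\right|\le L\varepsilon.$$
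With $\theta_a=\lambda\psi_a(t)+\beta_a$, formula \eqref{normal} now gives
$$\Big|f_\lambda(t+u/\lambda)-\sum_{a\in A}\rho_a\cos(au+\theta_a)\Big|\le M(L+1)\varepsilon\le\frac m{16},$$
and Lemma \ref{cosines} applies.
\end{proof}

\section{Counting the intersections}

We now prove Theorem \ref{main}. Let $\lambda\ge L/\varepsilon$ and let $N(\lambda)$ be the number of zeros of $f_\lambda$ in $I$.

\subsection{The lower bound}
The interval $[-\varepsilon,\varepsilon]$ contains $\lfloor2\varepsilon\lambda/L\rfloor$ intervals of length $L/\lambda$ with disjoint interiors. By Proposition \ref{osc} and the intermediate value theorem, $f_\lambda$ vanishes in the interior of each. Hence
$$N(\lambda)\ge\varepsilon\lambda/L.$$

\subsection{The upper bound}
For $\zeta=t+iy$ with $|y|<\pi/2$ and $|a|\le1$,
$$\Re(\cosh\zeta-a\sinh\zeta)=(\cosh t-a\sinh t)\cos y\ge e^{-|t|}\cos y>0.$$
The principal logarithm thus extends $\psi_a$ holomorphically to this strip, with
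$$|\Im\psi_a(\zeta)|<\pi/2,\qquad|e^{\psi_a(\zeta)}|\le e^{|t|}/\cos y.$$
Since $|\cos v|\le e^{|\Im v|}$ for complex $v$, the series \eqref{normal} converges locally uniformly on the strip, and its sum satisfies
\begin{equation}\label{growth}
|f_\lambda(\zeta)|\le3Me^{\pi\lambda/2}\qquad\text{when }\operatorname{dist}(\zeta,I)\le1.
\end{equation}
Here we used $I\subset[-\half,\half]$ and $e^{3/2}/\cos1<9$.

By Jensen's formula \cite{Tit}, if $f$ is holomorphic near the disc $|\zeta-\zeta_0|\le1$, $f(\zeta_0)\ne0$, and $f$ has $N$ zeros in $|\zeta-\zeta_0|\le\half$, then
$$2^N|f(\zeta_0)|\le\max_{|\zeta-\zeta_0|=1}|f(\zeta)|.$$
Proposition \ref{osc} provides $\zeta_0\in I$ with $f_\lambda(\zeta_0)\ge m/16$, and $I$ lies in the disc $|\zeta-\zeta_0|\le\half$. Therefore
$$2^{N(\lambda)}\le\frac{48M}{m}\,e^{\pi\lambda/2},$$
so $N(\lambda)=O(\lambda)$. This proves Theorem \ref{main}. \qed

\section{Real analytic arcs}

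\subsection{Proof of Theorem \ref{arcs}}
Let $z:I\to\H$ be a real analytic parametrization of the arc, with $z'\ne0$, and put $\phi_\gamma(t)=B_\xi(\gamma z(t))$ as before. By Theorem \ref{main} we may assume that the arc is not geodesic. By analyticity, no subarc then lies on a geodesic or on an excluded horocycle, so we are free to cut the arc into pieces. We check the estimates on the phases, and then choose the origin.

Let $z^*(\zeta)=\overline{z(\bar\zeta)}$. On a small complex neighbourhood $U$ of $I$, both $|z|$ and $|z^*|$ are bounded by a constant less than $1$. Hence
$$\log(1-zz^*)-\log(1-\bar\eta z)-\log(1-\eta z^*)$$
is a holomorphic extension of $B_\eta(z(t))$ to $U$, bounded uniformly in $|\eta|=1$. By \eqref{cocycle}, $\phi_\gamma(t)$ differs from $B_{\gamma^{-1}\xi}(z(t))$ by a constant. Cauchy's estimates then bound $\phi_\gamma'$ and $\phi_\gamma''$ on $I$, uniformly in $\gamma$. After dilating the parameter and cutting the arc, we may assume the following:
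\begin{itemize}
\item $I$ has length at most $\half$, and the arc projects injectively to $X$;
\item $U$ contains all points at distance at most $1$ from $I$;
\item $|\phi_\gamma'|\le1$ and $|\phi_\gamma''|\le1$ on $I$, for all $\gamma$.
\end{itemize}

Next let $\eta\ne\eta'$ be boundary points, and send them to $\infty$ and $0$ in the upper half-plane, with coordinate $w$. Up to additive constants,
$$B_\eta=\log\Im w,\qquad B_\eta-B_{\eta'}=2\log|w|,\qquad B_\eta+B_{\eta'}=2\log\sin\arg w.$$
The level curves are, respectively, horocycles based at $\eta$, geodesics, and circular arcs with endpoints $\eta,\eta'$. It follows that $\phi_\gamma$ and $\phi_\gamma-\phi_{\gamma'}$ ($\gamma\ne\gamma'$) are never constant. Since a piece of a circular arc determines its endpoints on $\partial\H$, the sum $\phi_\gamma+\phi_{\gamma'}$ is constant for at most one pair $\{\gamma,\gamma'\}$, and then $\gamma\neq\gamma'$. If such a pair exists, $\Gamma$ is infinite. So in all cases we can pick $\gamma_0$ belonging to no such pair.

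Each of the analytic functions
$$\phi_\gamma',\qquad\phi_\gamma'+\phi_{\gamma_0}',\qquad\phi_\gamma'-\phi_{\gamma'}'\quad(\gamma\ne\gamma')$$
has finitely many zeros in $I$. Place the origin at an interior point of $I$ where none of them vanishes. The numbers $a_\gamma=\phi_\gamma'(0)$ are then distinct, and the conclusion of Lemma \ref{origin} holds with $b=a_{\gamma_0}$. Define $\psi_{a_\gamma}=\phi_\gamma-\phi_\gamma(0)$. These functions satisfy \eqref{taylor} on $I$, and Lemma \ref{form} holds with one group element for each $a$. Thus \S3 and \S4.1 apply without change. The $\psi_a$ are uniformly bounded on $U$, which gives \eqref{growth} with right side $Ce^{C\lambda}$, and Jensen's formula concludes as in \S4.2. \qed

\subsection{Remarks and open questions}
Some exception for horocycles is necessary in Theorem \ref{arcs}: if $\Gamma$ is trivial, $F_\lambda$ is constant on each horocycle based at $\xi$.

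The hypothesis $\delta(\Gamma)<\half$ enters only through the absolute convergence of \eqref{series}, and our argument says nothing when $\delta(\Gamma)\ge\half$. It also leaves open when $\lambda^{-1}\#(\mathcal N_\lambda(\xi)\cap\mathcal C_0)$ has a limit.

\end{document}
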